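# Basins of Attraction of Moving Fronts in the Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for bounded complex data to be attracted by a moving front of the Ginzburg-Landau equation on the line. For the critical front, which decays like $xe^{-x}$, it applies to all data that are $O(e^{-ax})$ with $a>1/3$, whatever their size. The condition is the convergence of one explicit linear functional of the data. The exponent $1/3$ cannot be lowered. There is a similar criterion for every real or complex front of speed $c\ge2$. We also obtain uniform decay rates for large localized perturbations.

## 1. Introduction

A stability theorem for a nonlinear wave usually exhibits a small ball inside its basin of attraction. The basin itself is rarely known, except for scalar equations with positive data, whose solutions can be ordered. When the data are complex, or merely change sign, different parts of them may cancel, and the long time behaviour depends on these cancellations.

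We consider the Ginzburg-Landau equation
$$
\dot u=\partial^2u+u-|u|^2u,\qquad u(x,0)=u_0(x)\in\mathbb C,\quad x\in\mathbb R. \tag{1.1}
$$
It has positive fronts $r_c(x-ct)$ for all $c\ge2$, as well as a family of complex fronts [BJ, CE]. Data with $0\le u_0\le1$ are well understood. After the work of Aronson and Weinberger [AW], Bramson [Br1, Br2] characterized those that converge to each $r_c$ and located the front. For PDE proofs of results of this kind, see [HNRR, AGX].

For complex data, Bricmont and Kupiainen [BK] proved that small, strongly localized perturbations of the critical front $r_2$ decay at least like $t^{-1/2+\delta}$. Eckmann and Wayne [EW] proved stability by energy methods. Avery and Scheel [AS] obtained the sharp rates, $t^{-1/2}$ for the phase and $t^{-3/2}$ for the amplitude. For real perturbations the latter rate is due to Gallay [G]. All these results need a perturbation that is small and decays at least as fast as the front. A recent survey is [AHS].

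We remove both restrictions, and replace the sufficient condition by an equivalence. The perturbation may be exponentially larger than the front at $+\infty$. It is then forgotten exactly when a certain Gaussian integral of it tends to zero. This holds as long as its decay rate exceeds one third of that of the front, and fails for slower decay. To our knowledge the criterion is new even for real data that change sign.

Several ingredients are borrowed. The integral is the one that gives the front position in Bramson's work, and its interpretation through a Dirichlet problem in the moving frame follows [HNRR]. Kato's inequality [K] and the monotonicity of the cubic term are classical. Our counterexample is a resonance in the leading edge, a mechanism identified in other equations by Faye, Holzer and Scheel [FHS]. Tails given by a single complex exponential are discussed formally in [vS, CK]. The new steps are a Phragmén-Lindelöf estimate that controls the whole leading edge by its slope at one point, and an a priori bound derived from it in accelerated frames.

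We work in frames of constant speed. The selection problem for compactly supported data [DL], where the front lags behind $2t$, is not addressed here.

## 2. Results

Throughout, $u_0\in L^\infty(\mathbb R)$ and $u$ is the bounded solution of (1.1). It is global, and $|u|^2\le1+Ce^{-2t}$. For $c\ge 2$ put $y=x-ct$ and
$$
\omega_c(\lambda)=\lambda^2-c\lambda+1,\qquad \gamma=\gamma_c=\tfrac12\big(c-\sqrt{c^2-4}\big),\qquad m^2=\tfrac{c^2}4-1 . \tag{2.1}
$$
Thus $\gamma\le1$ is the smaller zero of $\omega_c$. The front $r_c$ is the decreasing solution of $r''+cr'+r-r^3=0$ joining $1$ at $-\infty$ to $0$ at $+\infty$. We use its standard asymptotics, and fix its translate by requiring, as $y\to+\infty$,
$$
r_2(y)=(y+O(1))e^{-y},\qquad r_c(y)=e^{-\gamma y}+O(e^{-\theta y})\quad\text{for } c>2\text{ and some }\theta>\gamma. \tag{2.2}
$$
As $y\to-\infty$, both $1-r_2$ and $r_2'$ are $O(e^{(\sqrt3-1)y})$.

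For a bounded function $f$, define
$$
B_c[f](t)=\frac{e^{-m^2t}}{2\sqrt\pi\,t^{3/2}}\int_0^\infty x\,e^{cx/2-x^2/4t}f(x)\,dx . \tag{2.3}
$$
We compare $u$ with any bounded solution $U$ of (1.1), with data $U_0$, such that for some $b>0$
$$
|U(x,t)|\le Ce^{-b(x-ct)}\qquad(x\in\mathbb R,\ t\ge0). \tag{2.4}
$$

**Theorem 1.** *Let $c\ge2$ and let $U$ satisfy (2.4). Suppose that $u_0-U_0=O(e^{-ax})$ as $x\to+\infty$, with*
$$
a>a_*:=\max(\gamma/3,\ \gamma-2b).
$$
*Then the following statements, for $t\to\infty$, are equivalent.*

1. $B_c[u_0-U_0](t)\to0$.
2. $\sup_{y\ge0}|u-U|\to0$.
3. $\sup_{y\ge-L}e^{\alpha y}|u-U|\to0$ *for every $L>0$ and every $\alpha<\min(a,\gamma)$.*

For the real fronts this reads as follows. Let $\beta_2=1$, and $\beta_c=\sqrt{c^2-4}$ for $c>2$.

**Corollary.** *Let $u_0=O(e^{-ax})$ as $x\to+\infty$, with $a>\gamma_c/3$, and let $x_0,\phi\in\mathbb R$. Then $u-e^{i\phi}r_c(x-ct-x_0)$ tends to zero uniformly on every half-line $y\ge-L$ if and only if*
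$$
\lim_{t\to\infty}B_c[u_0](t)=\beta_c\,e^{\gamma x_0+i\phi}. \tag{2.5}
$$
*If (2.5) holds, $\operatorname{Re}(e^{-i\phi}u_0)\ge0$, and $u_0\to e^{i\phi}$ at $-\infty$, then the convergence is uniform on $\mathbb R$.*

The factor $1/3$ cannot be lowered. (We do not treat the endpoint $a=\gamma_c/3$.)

**Theorem 2.** *Let $c\ge2$, $0<a<\gamma_c/3$, $\epsilon>0$, and*
$$
u_0(x)=r_c(x)+\epsilon\,\mathbf 1_{x>0}\,e^{-ax}\big(e^{2ix}-e^{4ix}\big).
$$
*Then $B_c[u_0-r_c]\to0$. Nevertheless $u$ converges, uniformly on every half-line $x\ge c't-L$, to a translate of the front of speed $c'=3a+1/(3a)>c$.*

For localized perturbations of the critical front we also have rates.

**Theorem 3.** *Let $c=2$, $r=r_2(y)$, and suppose that $\int_0^\infty xe^x|u_0-r_2|\,dx<\infty$.*

a) *For every $L$ and all $t\ge1$, $\ \sup_{y\ge-L}|u/r-1|\le C_Lt^{-3/2}$.*

b) *Suppose also that $u_0-r_2\in L^1(\mathbb R)$ and $\operatorname{Re}u_0\ge0$. Then, for large $t$, $u=(r+s)e^{i\varphi}$ with $r+s>0$ and*
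$$
\|\varphi(\cdot,t)\|_\infty\le Ct^{-1/2},\qquad\|s(\cdot,t)\|_\infty\le Ct^{-3/2}.
$$

**Remark 1.** The data of [BK] satisfy all the hypotheses of Theorem 3. The rates in b) are those of [AS], where less decay is asked of the initial phase but smallness is required. The rate for $\varphi$ is optimal. Indeed, if $|u_0|\le1$ and $0\le\operatorname{Im}u_0\not\equiv0$, then $\operatorname{Im}u$ is a positive supersolution of the heat equation.

**Remark 2.** Theorem 1 applies to every complex front $U=e^{i\Omega t}A(x-ct)$ with $c\ge2$ and exponentially decaying profile, whether or not the pattern it leaves behind is stable.

**Remark 3.** Extending the integral in (2.3) to $\mathbb R$ gives, for $\operatorname{Re}\lambda<c/2$,
$$
B_c[e^{-\lambda x}](t)=(c-2\lambda)e^{\omega_c(\lambda)t}+O(t^{-3/2}). \tag{2.6}
$$
For example, for any $M\ne0$, the datum $r_2+M\mathbf 1_{x>0}e^{-x/2}\cos kx$ is attracted by $r_2$ exactly when $|k|>1/2$.

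Let us explain informally why the criterion holds. After multiplication by $e^{cy/2}$, every bounded solution is exponentially small behind the front, so the wake acts as an absorbing wall. Ahead of the wall, the perturbation nearly solves a linear Dirichlet problem. Its slope at the wall is $B_c$.

The cubic term turns a tail $e^{-ay}$ into a source of size $e^{-3ay}$. If $3a>\gamma$, this source decays too fast to move the front, whether or not it oscillates. If $3a<\gamma$, its oscillations matter. In Theorem 2 the wave numbers $2$ and $4$ are both linearly damped, but they produce the wave number $2+2-4=0$, which grows.

The main difficulty is to control the linear solution by its slope at the wall, since the heat equation is ill posed in the $y$ direction. However, a neutral mode $e^{-\lambda y+\omega_c(\lambda)t}$ with $a\le\operatorname{Re}\lambda\le c/2$ has bounded frequency. So $B_c$ behaves like a band-limited function of $t$, and for such functions the problem is well posed.

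## 3. The Proof

### 3.1. Preliminaries and proof of Theorem 1

Let $N(u)=|u|^2u$ and $\mathcal L=\partial_t-\partial^2-1$, so that (1.1) reads $\mathcal Lu+N(u)=0$. In a frame of speed $c$, the operator $\mathcal L$ becomes
$$
\mathcal L_c=\partial_t-\partial_y^2-c\partial_y-1 .
$$
Differential inequalities are meant in the sense of distributions. All the functions that we compare grow at most exponentially in space, so the maximum principle applies to them. The constant $C$ may change from line to line.

Kato's inequality gives $\mathcal L|z|\le\operatorname{Re}(\bar z\,\mathcal Lz)/|z|$ for complex $z$. We also have
$$
\operatorname{Re}\big[(N(u)-N(W))\overline{(u-W)}\big]=\tfrac12(|u|^2+|W|^2)|u-W|^2+\tfrac12(|u|^2-|W|^2)^2 .
$$
Hence, for a solution $u$ and any smooth $W$,
$$
\mathcal L|u-W|+\tfrac12|W|^2|u-W|\le|\mathcal LW+N(W)|. \tag{3.1}
$$
In particular, two solutions satisfy
$$
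|u-U|\le e^te^{t\partial^2}|u_0-U_0| . \tag{3.2}
$$
We shall also use
$$
|N(U+z)-N(U)|\le C(|U|^2+|z|^2)|z| . \tag{3.3}
$$

The solution of $\mathcal L_cZ=0$ on $y>0$, with $Z(0,t)=0$ and data $f$, is
$$
Z(y,t)=e^{-cy/2-m^2t}\int_0^\infty D_t(y,x)e^{cx/2}f(x)\,dx,\qquad
D_t(y,x)=\frac{e^{-(y-x)^2/4t}-e^{-(y+x)^2/4t}}{\sqrt{4\pi t}} . \tag{3.4}
$$
This formula defines a solution on all of $\mathbb R$, with $e^{cy/2}Z$ odd, and $\partial_yZ(0,t)=B_c[f](t)$. By interior estimates for the heat equation, for $t\ge1$ and $c$ in a bounded range,
$$
|B_c[f](t)|\le C\sup\{|Z(y,\tau)|:\ 0\le y\le1,\ t-1\le\tau\le t\}. \tag{3.5}
$$
Our main linear estimate is a converse of (3.5).

**Lemma 1.** *Let $0<a_2<a<1$ and $\bar c\ge2$. There are $\delta_1,C>0$ such that the following holds for $2\le c\le\bar c$. Let $w$ be analytic near $\{\operatorname{Re}\tau\ge0\}$ and real on the real axis, with $|w'|\le\delta_1$ for $\operatorname{Re}\tau\ge0$. If*
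$$
|f(y)|\le e^{w(0)-ay}\quad(y>0),\qquad|B_c[f](t)|\le e^{w(t)}\quad(t\ge1),
$$
*then $|Z(y,t)|\le Ce^{w(t)-a_2y}$ for $y,t\ge0$. If moreover $w=0$ and $B_c[f](t)\to0$, then $Z\to0$ locally uniformly in $y$.*

The next two lemmas are proved in the Appendix. Call $\theta$ *admissible* if $\gamma<\theta\le2\gamma$ and, when $c>2$, also $\theta\le1$.

**Lemma 2.** *For admissible $\theta$ there is a function $\Psi$ on $[0,\infty)$ with*
$$
e^{-\theta y}\le\Psi\le Ce^{-\gamma y},\qquad\mathcal L_c\Psi\ge e^{-\theta y},\qquad-\Psi'\ge\tfrac\gamma3\Psi , \tag{3.6}
$$
*and with the following property. Let $\beta$ be bounded, and let $h\ge0$ satisfy on $y>0$*
$$
\mathcal L_ch\le\beta(t)e^{-\theta y},\qquad h(0,t)\le\beta(t),\qquad h(y,0)\le Ce^{-\theta y}.
$$
*Then $h\le C\Psi$, and $\limsup_{t\to\infty}\sup_{0\le y\le L}h/\Psi\le\limsup_{t\to\infty}\beta$ for every $L$.*

**Lemma 3.** *Let $W(y,t)$ be smooth for $t>0$, and let $\theta>\gamma$. Assume that:*

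- *$u_0-W(\cdot,0)=O(e^{-\theta x})$ as $x\to+\infty$;*
- *$\sup_y\limsup_{t\to\infty}|W(y,t)|<\infty$;*
- *on each region $y\ge-L$, $t\ge0$, the function $W$ is bounded and $|\mathcal LW+N(W)|\le\epsilon_L(t)e^{-\theta y}$, where $\epsilon_L$ is bounded and tends to zero.*

*Then $\sup_{y\ge-L}e^{\alpha y}|u-W|\to0$ for all $L$ and all $\alpha<\gamma$.*

In Theorem 1 we may decrease $a$, so it is enough to treat $a<\gamma$. Fix
$$
a_*<a_1<a_2<a,\qquad\theta\ \text{admissible},\qquad\theta\le\min(3a_1,\ a_1+2b). \tag{3.7}
$$
Such a $\theta$ exists because $a_1>a_*$. Necessity in Theorem 1 rests on the following a priori bound.

**Proposition 1.** *Under the hypotheses of Theorem 1, statement 2 implies $|u-U|\le Ce^{-a_2y}$ for all $y,t\ge0$.*

We now deduce Theorem 1. Let $Z$ be given by (3.4) with $f=u_0-U_0$. We write $\epsilon(t)$ for bounded functions that tend to zero.

*1 implies 3.* Lemma 1 with $w=0$, applied to a multiple of $f$, gives $|Z|\le Ce^{-a_2y}$ on $y\ge0$ and $Z\to0$ locally. Hence $|Z|\le\epsilon(t)e^{-a_1y}$ on $y\ge0$. By the reflection symmetry of (3.4), the same holds on $y\ge-L$, up to a constant $C_L$.

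Put $W=U+Z$. Then $W(\cdot,0)=u_0$ on $x>0$. By (2.4), (3.3) and (3.7),
$$
|\mathcal LW+N(W)|=|N(U+Z)-N(U)|\le C_L\epsilon(t)e^{-\theta y}\qquad(y\ge-L).
$$
Lemma 3 now gives statement 3 for $\alpha\le a_1$, and $a_1$ may be taken arbitrarily close to $a$.

*3 implies 2.* Take $\alpha=0$.

*2 implies 1.* Statement 2 and Proposition 1 give $|u-U|\le\epsilon(t)e^{-a_1y}$ on $y\ge0$. The function $h=|u-U-Z|$ vanishes at $t=0$ on $y>0$, and
$$
h(0,t)\le\epsilon(t),\qquad\mathcal L_ch\le|N(u)-N(U)|\le C\epsilon(t)e^{-\theta y}.
$$
By Lemma 2, $h\to0$ locally uniformly. So $Z\to0$ uniformly on $[0,1]$, and (3.5) gives statement 1. ∎

### 3.2. Proof of Lemma 1

For $t\le1$ it suffices to use $|Z|\le e^{w(0)+\omega_c(a)t-ay}$. So let $t\ge1$, and set
$$
\kappa=\tfrac c2-a>0,\qquad\eta=\tfrac14(a-a_2),\qquad\kappa_1=\kappa+\eta,\qquad\kappa_2=\kappa+2\eta,\qquad\delta_1=\eta^2 .
$$
Then $\kappa_1^2+2\delta_1\le\kappa_2^2$.

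The function $B=B_c[f]$ is analytic in $\operatorname{Re}\tau>0$. In this half-plane let
$$
\rho(\tau)=\frac1{\operatorname{Re}(1/\tau)}=\frac{|\tau|^2}{\operatorname{Re}\tau}.
$$
It satisfies $|\tau|\le\rho(\tau)$ and $\rho(1+\tau)\le1+\rho(\tau)$. Since $\kappa_1x-x^2/4\rho\le\kappa_1^2\rho$,
$$
\int_0^\infty xe^{\kappa x-x^2/4\rho}\,dx\le\eta^{-2}e^{\kappa_1^2\rho}.
$$
Define $G(\tau)=B(1+\tau)e^{-w(1+\tau)}$. By (2.3) and the bound $|w(1+\tau)-w(0)|\le\delta_1(1+|\tau|)$,
$$
|G(\tau)|\le Ce^{\Phi(\tau)},\qquad\Phi(\tau)=(\kappa_1^2+\delta_1)\rho(\tau)-m^2\operatorname{Re}\tau . \tag{3.8}
$$
By hypothesis, $|G|\le1$ on $[0,\infty)$.

We claim that (3.8) survives translation in time, with the same exponent:
$$
|G(t-1+\zeta)|\le Ce^{\Phi(\zeta)}\qquad(t\ge1,\ \operatorname{Re}\zeta>0). \tag{3.9}
$$
By continuity we may take $\operatorname{Im}\zeta\ne0$. Put $k=\Phi(\zeta)/\operatorname{Im}\zeta$, and consider $G(\tau)e^{ik\tau}$ in the sector between the positive axis and the ray through $\zeta$.

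On the axis its modulus is at most $1$. On the ray it is at most the constant in (3.8), because $\Phi$ is homogeneous of degree one. In the sector, whose opening is less than $\pi/2$, the function is of exponential type. By the Phragmén-Lindelöf theorem it is bounded throughout the sector by its supremum on the two sides. The point $t-1+\zeta$ lies in the sector and has the same imaginary part as $\zeta$. This proves (3.9).

Since $|w(t+\zeta)-w(t)|\le\delta_1\rho(\zeta)$, we obtain
$$
|e^{m^2\zeta}B(t+\zeta)|\le Ce^{w(t)+\kappa_2^2\rho(\zeta)} . \tag{3.10}
$$

It remains to recover $Z$ from $B$. Fix $t$ and let $g(y)=e^{cy/2}Z(y,t)$. The semigroup property gives $B(t+\zeta)=B_c[Z(\cdot,t)](\zeta)$ for $\zeta>0$, and hence for $\operatorname{Re}\zeta>0$. With $p=1/(4\zeta)$ and $\xi=x^2$, this identity reads
$$
\int_0^\infty e^{-p\xi}g(\sqrt\xi)\,d\xi=4\sqrt\pi\,\zeta^{3/2}e^{m^2\zeta}B(t+\zeta).
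$$
On the line $\operatorname{Re}p=1/(4\rho)$ we have $\rho(\zeta)=\rho$ and $\int|\zeta|^{3/2}|dp|=C\sqrt\rho$. By (3.10), the inversion integral for this Laplace transform converges absolutely, and
$$
|g(y)|\le Ce^{y^2/4\rho}\int_{\operatorname{Re}p=1/4\rho}|\zeta|^{3/2}\,|e^{m^2\zeta}B(t+\zeta)|\,|dp|\le C\sqrt\rho\,e^{w(t)+y^2/4\rho+\kappa_2^2\rho}. \tag{3.11}
$$
Choosing $\rho=(1+y)/(2\kappa_2)$ gives $|g(y)|\le C\sqrt{1+y}\,e^{w(t)+\kappa_2y}$. Since $\kappa_2-c/2=-(a+a_2)/2<-a_2$, the bound on $Z$ follows.

Finally, suppose that $w=0$ and $B(t)\to0$. By (3.10), the functions $\zeta\mapsto B(t+\zeta)$ form a normal family in $\operatorname{Re}\zeta>0$. They tend to zero on the positive axis, hence everywhere, by Vitali's theorem. Dominated convergence in (3.11), with $\rho=1$, proves the last assertion. ∎

### 3.3. Proof of Proposition 1

Let $z=u-U$, and choose $K\ge1$ with $|z|\le K$. Put $\bar c=a_1+1/a_1$, so that $\bar c>c$. By (3.2),
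$$
|z|\le Ce^{-a_1(x-\bar ct)} . \tag{3.12}
$$
Given a function $X(t)$, we say that $H(X)$ holds if
$$
|z(x,t)|\le Ke^{-a_1(x-X(t))}\qquad\text{for all }x\in\mathbb R,\ t\ge0 .
$$
This property is preserved when $X$ is increased, and under pointwise limits. By (3.12), $H(\bar ct+Y)$ holds for large $Y$. We shall lower the speed from $\bar c$ to $c$ by means of the convex curves
$$
X(t)=c_1t+Y+\frac{\delta t^2}{T+t}, \tag{3.13}
$$
where
$$
Y\ge0,\qquad T\ge1,\qquad c\le c_1\le\bar c-\delta,\qquad0\le\delta\le\min\Big(\frac{\delta_1}4,\frac{c_1-c}6\Big).
$$
The constants below do not depend on $c_1,\delta,T$ or $Y$.

*Step 1. For the curves (3.13), $H(X)$ implies*
$$
|z(x,t)|\le C_0e^{-a_2(x-X(t))}\qquad(x\ge X(t)). \tag{3.14}
$$
Fix $t_0\ge0$. Let $\ell$ be the tangent line to $X$ at $t_0$, with slope $c_0\in[c_1,c_1+\delta]$. In this step $y=x-\ell(t)$.

Set $w=\theta(X-\ell)$. Then $w\ge0$ on $[0,\infty)$ and $w(t_0)=0$. From $X'(\tau)=c_1+\delta-\delta T^2/(T+\tau)^2$ and $\theta\le2$, we get
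$$
w'(t)\ge-\theta\delta\quad(t\ge0),\qquad|w'(\tau)|\le2\theta\delta\le\delta_1\quad(\operatorname{Re}\tau\ge0).
$$

Since $X(t)\ge ct$, the bounds (2.4), (3.3) and $H(X)$ give, for $x\ge X(t)$,
$$
|\mathcal Lz|\le Ce^{-\theta(x-X(t))}=Ce^{w(t)-\theta y}.
$$
For $x\le X(t)$ this also holds, because $\mathcal Lz$ is bounded.

Next, $\ell(0)\ge-w(0)/\theta$ and $a<\theta$. So the initial datum in this frame, $f(y)=z(y+\ell(0),0)$, satisfies $|f(y)|\le Ce^{w(0)-ay}$. Let $Z$ be the solution (3.4) with this datum and with speed $c_0$.

Let $\Psi$ be the function of Lemma 2 for the speed $c$. By (3.6),
$$
\mathcal L_{c_0}(e^w\Psi)=e^w\big[\mathcal L_c\Psi+w'\Psi-(c_0-c)\Psi'\big]
\ge e^w\Big[e^{-\theta y}+\Big(\frac{\gamma(c_1-c)}3-\theta\delta\Big)\Psi\Big]\ge e^{w-\theta y}.
$$
In the last inequality we used $\theta\le2\gamma$ and $6\delta\le c_1-c$.

The difference $z-Z$ vanishes at $t=0$ on $y>0$. At $y=0$ it is bounded by $K\le Ke^w\Psi(0)$. The maximum principle therefore gives
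$$
|z-Z|\le Ce^{w(t)}\Psi(y)\qquad(y,t\ge0). \tag{3.15}
$$
In particular $|Z|\le Ce^{w(t)}$ for $0\le y\le1$. By (3.5), $|B_{c_0}[f](t)|\le Ce^{w(t)}$ for $t\ge1$. Lemma 1 then yields $|Z(y,t_0)|\le Ce^{-a_2y}$. Together with (3.15) at $t=t_0$, this is (3.14).

*Step 2. There is a $Y_1$ such that, if $H(X)$ holds for a curve (3.13), it still holds with $Y$ replaced by $Y_1$.*

Choose $L_1\ge0$ such that $C_0e^{-a_2\xi}\le Ke^{-a_1(\xi+1)}$ for $\xi\ge L_1$. We use statement 2 for large times and (3.12) for bounded times. They provide a $Y_0\ge0$ such that
$$
|z|\le Ke^{-a_1(L_1+1)}\qquad(x\ge ct+Y_0,\ t\ge0). \tag{3.16}
$$
Suppose that $H(X)$ holds with $Y\ge Y_0+1$, and put $\xi=x-X(t)$. Then $|z|\le Ke^{-a_1(\xi+1)}$ everywhere:

- for $\xi\le-1$, because $|z|\le K$;
- for $-1\le\xi\le L_1$, by (3.16);
- for $\xi\ge L_1$, by (3.14).

Thus $H(X-1)$ holds. Iterating proves the claim with $Y_1=Y_0+1$.

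*Step 3. Lowering the speed.* Suppose that $H(c_2t+Y)$ holds for some $c_2\in(c,\bar c]$ and some $Y\ge0$. Put
$$
\delta=\min\Big(\frac{\delta_1}4,\frac{c_2-c}7\Big),\qquad c_1=c_2-\delta .
$$
These values are allowed in (3.13). Since $t^2/(T+t)\ge t-T$, the curve (3.13) with constant $Y+\delta T$ lies above $c_2t+Y$, so it satisfies $H$. By Step 2,
$$
H\Big(c_1t+Y_1+\frac{\delta t^2}{T+t}\Big)
$$
holds for every $T\ge1$. Letting $T\to\infty$ gives $H(c_1t+Y_1)$.

Starting from $\bar c$ and repeating, we get a sequence of speeds that decreases to $c$, always with the same $Y_1$. Hence $H(ct+Y_1)$ holds. Step 1 with $c_1=c$ and $\delta=0$, together with $|z|\le K$, completes the proof. ∎

### 3.4. Proof of the Corollary

We have $B_2[xe^{-x}]=1$ and $B_2[e^{-x}]=(\pi t)^{-1/2}$. With (2.2) and (2.6), this gives
$$
B_c[r_c(\cdot-x_0)]\to\beta_ce^{\gamma x_0}.
$$
The equivalence is therefore Theorem 1 for $U=e^{i\phi}r_c(y-x_0)$, with any $b\in(\gamma/3,\gamma)$.

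For the last assertion we may take $\phi=x_0=0$. Write $u=u_1+iu_2$. The real part solves the linear equation $\dot u_1=\partial^2u_1+(1-|u|^2)u_1$. Hence $u_1\ge0$, and $\dot u_1-\partial^2u_1\ge-Ce^{-2t}$.

Given $\epsilon>0$, choose $L$ with $1-r_c(-L)\le\epsilon$. Then choose $T$ so large that $Ce^{-2T}\le\epsilon$ and that $1-u_1\le2\epsilon$ at $y=-L$ for all $t\ge T$.

By (3.2) with $U=1$, we have $u(x,T)\to1$ as $x\to-\infty$. So $g=(1-u_1(\cdot,T)-2\epsilon)_+\mathbf 1_{y\le-L}$ is integrable. The maximum principle on $y\le-L$, $t\ge T$, gives
$$
1-u_1\le3\epsilon+e^{(t-T)\partial^2}g ,
$$
and the last term tends to zero uniformly. Since $|u-1|^2=|u|^2-1+2(1-u_1)$, we get $\limsup_{t\to\infty}\sup_{y\le-L}|u-1|^2\le6\epsilon$. On $y\ge-L$ we already have uniform convergence, and $\epsilon$ is arbitrary. ∎

### 3.5. Proof of Theorem 2

For $j=1,2$ let
$$
\lambda_j=a-2ij,\qquad z_j=e^{-\lambda_jx+(1+\lambda_j^2)t}.
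$$
Since $\operatorname{Re}\omega_c(\lambda_j)<0$, formula (2.6) gives $B_c[u_0-r_c]\to0$.

From now on $y=x-c't$. Note that $\gamma_{c'}=3a$. The function $Z_1=\epsilon(z_1-z_2)$ satisfies $\mathcal LZ_1=0$ and $|Z_1|\le Ce^{-ax-2t}$.

The cubic expression $N(Z_1)$ is a sum of eight terms
$$
\pm\epsilon^3z_jz_k\bar z_l=\pm\epsilon^3e^{-\Lambda x+\nu t},\qquad\Lambda=3a-2i(j+k-l),\qquad\operatorname{Re}\nu\le-6 .
$$
The solution of $\mathcal LZ_3=-N(Z_1)$ with zero initial data is
$$
Z_3=-\epsilon^3\sum\pm\,e^{-\Lambda x}\int_0^te^{(1+\Lambda^2)(t-\tau)+\nu\tau}\,d\tau .
$$
If $j+k\ne l$, then $\operatorname{Re}(1+\Lambda^2)\le-2$. The only remaining term of $N(Z_1)$ is $-\epsilon^3z_1^2\bar z_2$, for which $\Lambda=3a$ and $\nu=3a^2-21$. Therefore
$$
Z_3=\eta e^{-3ay}+\tilde Z_3,\qquad\eta=\frac{\epsilon^3}{22+6a^2}>0,\qquad|\tilde Z_3|\le Ce^{-3ax-2t},
$$
and $\mathcal L\tilde Z_3=-N(Z_1)$.

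Let $R=r_{c'}(y-x_0)$, where $e^{3ax_0}=\eta$, and put $W=R+Z_1+\tilde Z_3$. Then
$$
\mathcal LW+N(W)=N(W)-N(R)-N(Z_1).
$$
Every monomial on the right contains a factor $R$ or $\tilde Z_3$. It also contains a factor $Z_1$ or $\tilde Z_3$. So the right side is $O(e^{-2t-5ay})$ on each region $y\ge-L$.

At $t=0$ and for $x>0$,
$$
u_0-W=r_c-(R-\eta e^{-3ax}).
$$
By (2.2) and $\gamma_c>3a$, this is $O(e^{-\theta x})$ for some $\theta>3a$. Lemma 3, with speed $c'$, shows that $u-W\to0$ uniformly on $y\ge-L$. Since $W-R\to0$ there as well, the theorem follows. ∎

### 3.6. Proof of Theorem 3

Choose $L_0$ such that $r^2\ge2/3$ for $\xi:=y+L_0\le0$. By (3.1) with $W=r$, the function $h=e^\xi|u-r|$ satisfies, in the moving frame,
$$
\dot h\le\partial^2h-\tfrac13\mathbf 1_{\xi<0}\,h . \tag{3.17}
$$
The following estimate is proved in the Appendix.

**Lemma 4.** *Let $0\le h\le Ce^\xi$ satisfy (3.17), with $\int_0^\infty\xi h(\xi,0)\,d\xi<\infty$. Then $h\le C(1+t)^{-3/2}e^{\xi/2}$ for $\xi\le0$, $t\ge0$, and $h\le Ct^{-3/2}(1+\xi)$ for $\xi\ge0$, $t\ge1$.*

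With (2.2), this gives
$$
|u-r|\le C(1+t)^{-3/2}e^{-\xi/2}\quad(\xi\le0),\qquad|u-r|\le Ct^{-3/2}r\quad(\xi\ge0,\ t\ge1), \tag{3.18}
$$
which proves a). We prove b) in three steps.

*Step 1. An upper bound on the modulus.* Let $d=(|u|-r)_+$. Since $\mathcal L|u|\le-|u|^3$, we have $\mathcal Ld\le-3r^2d$. In the moving frame this implies $\dot d\le\partial^2d+2\partial d-d$ for $\xi<0$. The function $(4+t)^{-3/2}e^{\xi/4}$ is a supersolution of this inequality. So, by (3.18),
$$
d\le C(4+t)^{-3/2}e^{\xi/4}+e^{-t}\big(e^{t\partial^2}|u_0-r_2|\big)(x)\qquad(\xi\le0).
$$
Because $\sqrt3-1>2/3$, we also have $1-r^2+|r'|\le Ce^{2\xi/3}$ for $\xi\le0$. Together with (3.18), these bounds show that
$$
\sigma:=(1-r^2)|u-r|+d\qquad\text{satisfies}\qquad\|\sigma\|_{L^1}+\|\sigma\|_\infty\le Ct^{-3/2}\quad(t\ge1). \tag{3.19}
$$

*Step 2. The phase.* Let $\ell_\vartheta(u)=\operatorname{Re}(e^{-i\vartheta}u)$, and suppose that $\ell_\vartheta(u)\ge0$ on $\mathbb R$ at some time $T\ge1$. This persists, because $\ell_\vartheta(u)$ solves the linear heat equation with potential $1-|u|^2$. In the fixed frame, $g=\ell_\vartheta(r-u)$ then satisfies
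$$
\dot g-\partial^2g=(1-r^2)g+(|u|^2-r^2)\ell_\vartheta(u)\le C\sigma .
$$
By (3.2), $g(\cdot,T)$ is integrable. Duhamel's formula and (3.19) give, for $t\ge2T$,
$$
\ell_\vartheta(r-u)\le C(t-T)^{-1/2}+C\int_T^t(t-\tau)^{-1/2}\tau^{-3/2}\,d\tau\le Ct^{-1/2}. \tag{3.20}
$$

First take $\vartheta=0$, which is allowed since $\operatorname{Re}u_0\ge0$. With $u=u_1+iu_2$,
$$
|u-r|^2=|u|^2-r^2+2r(r-u_1)\le Ct^{-1/2}.
$$
With (3.18), this shows that $u/r\to1$ uniformly on $\mathbb R$. So $|\arg u|\le\pi/4$ everywhere at some time $T$, and we may use (3.20) again with $\vartheta=\pm\pi/4$. This gives $r-u_1+|u_2|\le Ct^{-1/2}$. Since $u_1-r\le d$, we conclude that $|u-r|\le Ct^{-1/2}$. By (3.18), also $|u/r-1|\le Ct^{-1/2}$, which proves the bound on $\varphi$.

*Step 3. The amplitude.* For large $t$, the function $s=|u|-r$ solves, in the moving frame,
$$
\dot s=\partial^2s+2\partial s+(1-r^2-r|u|-|u|^2)s-|u|(\partial\varphi)^2 .
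$$
For $\xi\le0$ and large $t$, the coefficient of $s$ is at most $-1/2$. For $\xi\ge0$ we know that $|s|\le Ct^{-3/2}$. Comparison with a multiple of $t^{-\beta}$ shows that, for $0<\beta\le3/2$,
$$
\sup_{\xi\le0}(\partial\varphi)^2=O(t^{-\beta})\quad\Longrightarrow\quad\|s\|_\infty=O(t^{-\beta}). \tag{3.21}
$$

We have $\partial\varphi=(u_1\partial u_2-u_2\partial u_1)/|u|^2$. Interior estimates give $\partial(u-r)=O(t^{-1/2})$, so (3.21) applies with $\beta=1$. By (3.19), it follows that in the fixed frame
$$
\dot u_2-\partial^2u_2=(1-r^2)u_2-s(|u|+r)u_2=O(t^{-3/2})
$$
uniformly in $x$. Duhamel's formula on $[t/2,t]$ then yields $\partial u_2=O(t^{-1})$. By (3.18) and the decay of $r'$, we also have $|u_2\partial u_1|\le|u_2r'|+Ct^{-1}\le Ct^{-1}$ for $\xi\le0$. Hence $\partial\varphi=O(t^{-1})$ there, and (3.21) applies with $\beta=3/2$. ∎

## Appendix

**Proof of Lemma 2.** We have $\mathcal L_ce^{-\lambda y}=-\omega_c(\lambda)e^{-\lambda y}$. If $c>2$, then $\omega_c(\theta)<0$, and we take $\Psi=Me^{-\theta y}$. If $c=2$, we take $\Psi=M(3e^{-y}-e^{-\theta y})$. Since $1<\theta\le2$ in that case,
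$$
\mathcal L_2\Psi=M(\theta-1)^2e^{-\theta y},\qquad-\Psi'\ge Me^{-y}\ge\Psi/3 .
$$
In both cases (3.6) holds for large $M$, and the maximum principle gives $h\le C\Psi$.

Let $S_t$ be the Dirichlet semigroup (3.4), and let $\beta_T=\sup_{t\ge T}\beta$. Applying the maximum principle from time $T$ on, we get
$$
h\le\beta_T\Psi+CS_{t-T}\Psi .
$$
If $c>2$, then $S_t\Psi\le e^{\omega_c(\theta)t}\Psi$. If $c=2$, then $S_t\Psi\le Ce^{-y}\operatorname{erf}(y/2\sqrt t)$. In both cases $S_t\Psi\to0$ locally uniformly. Let $t\to\infty$, and then $T\to\infty$. ∎

**Proof of Lemma 3.** After decreasing $\theta$, we may assume that it is admissible. By (3.1), Lemma 2 applies to $h(y,t)=|u-W|(y-L,t)$, with
$$
\beta(t)=\max\big(h(0,t),\,e^{\theta L}\epsilon_L(t)\big).
$$
Here $\limsup\beta\le K'$, where $K'=\|u\|_\infty+\sup_y\limsup_t|W|$ does not depend on $L$. Thus $|u-W|\le C_Le^{-\gamma y}$ on $y\ge-L$. Moreover, for each fixed compact interval $I$ and all large $L$,
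$$
\limsup_{t\to\infty}\ \sup_{y\in I}|u-W|\le K'\sup_{y\in I}\Psi(y+L).
$$
The right side tends to zero as $L\to\infty$. So $u-W\to0$ locally uniformly. The bound $C_Le^{-\gamma y}$ upgrades this to the weighted convergence. ∎

**Proof of Lemma 4.** By comparison, we may replace $h$ by the solution of (3.17) with equality and with the same datum $h_0$. The Laplace transform of $h(0,\cdot)$ is then
$$
\frac1{\sqrt p+\sqrt{p+1/3}}\int_0^\infty\Big[e^{-\xi\sqrt p}\,h_0(\xi)+e^{-\xi\sqrt{p+1/3}}\,h_0(-\xi)\Big]d\xi .
$$
Let $\Pi(\xi,t)=\xi e^{-\xi^2/4t}/(2\sqrt\pi\,t^{3/2})$, whose transform is $e^{-\xi\sqrt p}$. Then $h(0,\cdot)=k*g$, where
$$
k(t)=\frac{3(1-e^{-t/3})}{2\sqrt\pi\,t^{3/2}},\qquad g(t)=\int_0^\infty\Pi(\xi,t)\big[h_0(\xi)+e^{-t/3}h_0(-\xi)\big]d\xi .
$$
Both $k$ and $g$ are at most $C\min(t^{-1/2},t^{-3/2})$. For $g$, use $h_0\le Ce^\xi$ when $t\le1$, and $\int|\xi|h_0<\infty$ when $t\ge1$. Therefore $h(0,t)\le C(1+t)^{-3/2}$.

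On $\xi<0$, the function $(18+t)^{-3/2}e^{\xi/2}$ is a supersolution. This gives the first bound. On $\xi>0$,
$$
h(\xi,t)=\int_0^\infty D_t(\xi,x)h_0(x)\,dx+\int_0^t\Pi(\xi,t-\tau)h(0,\tau)\,d\tau .
$$
Since $D_t(\xi,x)\le C\xi xt^{-3/2}$, the first term is at most $C\xi t^{-3/2}$. In the second, use $\Pi(\xi,t-\tau)\le C\xi t^{-3/2}$ for $\tau\le t/2$, and $\int_0^\infty\Pi(\xi,\tau)\,d\tau=1$ for the rest. This gives the second bound. ∎
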